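# Approximating the Star Discrepancy: The Trade-off Between Dimension, Accuracy and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The star discrepancy is the standard measure of how evenly $n$ points are spread in $[0,1)^d$. Computing it exactly is NP-hard and W[1]-hard, but these proofs do not exclude fast approximation within a factor of $1.01$. We study how the running time depends on the dimension and the approximation factor, and show the following.

- Under the $k$-Clique Hypothesis, the best exponent of $n$ for a $2^g$-approximation is $(d/g)^{\Theta(1)}$ for $1\le g\le d/2$, up to a constant factor. In time $f(d)\,n^{O(1)}$, the factor $2^{\gamma d}$ is achievable for every $\gamma>0$, while no factor $2^{o(d)}$ is.
- In every fixed dimension, a constant-factor approximation can be computed in time $O(n^{1+\varepsilon})$. In contrast, combinatorial algorithms need time $n^{d/2-o(1)}$ for the factor $1+1/d^2$, under the combinatorial version of the hypothesis. This bound is tight.
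- If $d$ is part of the input, no polynomial-time algorithm achieves the factor $2^{(\log n)^{1-\varepsilon}}$ unless $\mathsf{NP}=\mathsf{RP}$.

All lower bounds come from one reduction, which hides a signed constraint system inside translates of a low-discrepancy set.

## 1 Introduction

The *star discrepancy* of a set $P$ of $n$ points in $[0,1)^d$ is
$$D^*(P)=\sup_{x\in[0,1]^d}\left|\frac{|P\cap[0,x)|}{n}-\prod_{i=1}^d x_i\right|,$$
where $[0,x)=\prod_i[0,x_i)$. It controls the error of quasi-Monte Carlo integration through the Koksma–Hlawka inequality [16]. Evaluating it is therefore a basic step in testing and constructing sample sets; see the survey [9].

The best published exact algorithm, due to Dobkin, Eppstein and Mitchell [8], takes time $O(n^{1+d/2})$. Gnewuch, Srivastav and Winzen [13] proved NP-hardness. Giannopoulos, Knauer, Wahlström and Werner [11] proved W[1]-hardness by a reduction from $k$-Clique to dimension $2k$.

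For most purposes an approximation would suffice. Thiémard's algorithm [18] guarantees an additive error, but good point sets have tiny discrepancy, so a constant-factor guarantee again costs $n^{O(d)}$ time [12]. The authors of [11] point out that all known constant-factor approximations take time $n^{\Theta(d)}$. They ask whether the dependence on $d$ is necessary, and they answer the question for exact computation. Their instances all have discrepancy $1-O(1/n)$, so the approximate version remained open.

### 1.1 Our Results

| Factor | Upper bound | Conditional lower bound |
|---|---|---|
| $1+1/d^2$ | $\tilde O(n^{d/2})$ (App. B) | $(*)$ $n^{d/2-o(1)}$, combinatorial (Thm. 3.6) |
| $2$ | $\tilde O(n^{d/2})$ (App. B) | $(*)$ $n^{\Omega(d^{1/4}/\sqrt{\log d})}$ (Thm. 3.5) |
| $2^g$, with $\rho=d/g$ | $(*)$ $n^{O(\rho\log 2\rho)}$ (Cor. 3.8) | $(*)$ $n^{\Omega(\rho^{1/4}/\sqrt{\log 2\rho})}$ (Thm. 3.5) |
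| $O(1/\varepsilon)^d$ | $(*)$ $O(n^{1+\varepsilon})$ (Cor. 3.8) | |

*Table 1: Approximating the star discrepancy in fixed dimension $d\ge3$. New results are marked with $(*)$.*

We begin with the question left by [11].

> **Question 1:** *Which approximation factors are achievable in time $f(d)\,n^{O(1)}$?*

Under the $k$-Clique Hypothesis, the threshold is single-exponential in $d$. Every factor $2^{\gamma d}$ is achievable (Section 3.3), and no factor $2^{o(d)}$ is (Section 3.1). In particular, the exponent of any $2$-approximation must grow polynomially with $d$.

If the constant may depend on $d$, however, the running time $n^{\Theta(d)}$ is avoidable: time $O(n^{1+\varepsilon})$ suffices. For factors close to $1$, we determine the exponent of combinatorial algorithms to be exactly $d/2$ (Section 3.2). The reduction of [11] gives the lower bound $d/4$, and only for exact computation.

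Our second question concerns unbounded dimension.

> **Question 2:** *Is there a polynomial-time constant-factor approximation when $d$ is part of the input?*

Unless $\mathsf{NP}=\mathsf{RP}$, there is none, even for the factor $2^{(\log n)^{1-\varepsilon}}$ (Section 4).

**On the reduction.** Our reduction parallels the approach of Angrick, Buchin, Gokaj and Künnemann [1] to Hausdorff distances under translation, which builds on Chan [6]. They encode tuples as cells of a cube, split the region of each constraint into *translates of one shape*, and exchange boxes for orthants. Their exchange doubles the dimension.

We instead write a box as a signed sum of orthants. A negative orthant requires deleting a point, and this is where translates become essential. If all boxes of a constraint are translates of one small cube, their corners of each type can be taken from one translate of a low-discrepancy set. The points to be deleted are then already present in an almost uniform background.

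**On the gap.** Signed constraints allow us to create a gap without a PCP, using a polynomial that approximates the clique predicate. We use the approximation of AND by Buhrman, Cleve, de Wolf and Zalka [4] twice. Replacing the monomials of one approximant by much more accurate ones is an idea from work on approximate degree, such as Sherstov's [17]. Approximating polynomials were used to create gaps for inner product search in [2].

**On the algorithm.** The prefix covering designs in [1, 15] exploit that a constraint is cheap to encode if it reads only digit prefixes of small combined length. We prove a converse: boxes described by such prefixes determine the star discrepancy up to a factor independent of $n$. The underlying $b$-adic decomposition is classical in the analysis of nets [16].

**On the hypotheses.** The hyperclique hypothesis used in [1] and the Exponential Time Hypothesis used in [11] have recently been refuted; see [10] and the references there. We use neither.

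## 2 Preliminaries

Appendix A states our hypotheses and the three cited results used in the proofs. Appendix B describes baseline algorithms.

Logarithms are to base $2$, and $[d]=\{1,\dots,d\}$. For fixed $d$, the notation $\tilde O$ hides polylogarithmic factors. Our algorithms run on the Real RAM, and our reductions output rationals with $O(\log n)$ bits.

A *box* is a product of half-open intervals $[y_i,x_i)\subseteq[0,1)$. For a multiset $P$ of $n$ points and a region $R$, let
$$\delta_P(R)=|P\cap R|-n\operatorname{vol}(R).$$
We write $\operatorname{disc}^*(P)=nD^*(P)$, and $\operatorname{disc}(P)$ for the supremum of $|\delta_P(R)|$ over all boxes. If at most $j$ sides of a box $R$ do not start at $0$, inclusion–exclusion gives
$$|\delta_P(R)|\le 2^j\operatorname{disc}^*(P).\tag{1}$$

**Definition 2.1.** An *$\alpha$-approximation* of the star discrepancy is a number $A$ with $A\le D^*(P)\le\alpha A$.

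Our reductions produce multisets. This loses no generality: moving every point by at most $\xi$ in each coordinate changes $D^*$ by at most $d\xi$, so repeated points can be separated by inverse polynomial amounts.

### 2.1 Signed Constraint Systems

All reductions pass through the following problem.

**Definition 2.2.** Let $\Sigma=\{0,\dots,N-1\}$. An *assignment* is a vector $a\in(\Sigma\cup\{\bot\})^d$.

A *signed constraint* $f$ consists of a nonempty *scope* $S_f\subseteq[d]$ and a table $\Sigma^{S_f}\to\{-1,0,1\}$. Its value $f(a)$ is the table entry at $(a_i)_{i\in S_f}$, or $0$ if one of these $a_i$ equals $\bot$.

A *system* $F$ is a list of $m$ signed constraints. Its *arity* is the largest size of a scope. We set
$$F(a)=\sum_f f(a),\qquad \|F\|=\max_a|F(a)|.$$

## 3 Complexity of Approximation in Fixed Dimension

### 3.1 Lower Bounds for Arbitrary Factors

Our reduction has three steps. Step 1 approximates the clique predicate by a polynomial whose monomials each involve few vertices. Step 2 turns this polynomial and the input graph into a system $F$. Step 3 builds a point set whose star discrepancy is proportional to $\|F\|$, up to a small error. We present the steps in reverse order.

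#### Step 3: From Signed Constraints to Point Sets

The following lemma holds in any dimension, fixed or not.

**Lemma 3.1.** *Let $F$ be a system of $m$ constraints of arity at most $k$, with $d$ variables over $N$ symbols. Let $q,L$ be positive integers and $s=1/(2qN)$. Suppose that for each $j\in[k]$ we are given a multiset $B_j\subset[0,1)^d$ of $Ls^{-j}$ points with $\operatorname{disc}(B_j)\le K$.*

*Then we can compute a multiset $P\subset[0,1)^d$ of at most $m(2/s)^kL$ points, with $O(d\log 2N)$ operations per point, such that*
$$\bigl|\operatorname{disc}^*(P)-L\|F\|\bigr|\le m\left(\frac{dL}{q}+2\cdot4^kK\right).$$

*Proof.* We first encode symbols. For $a\in\Sigma$ let
$$t_a=1-\tfrac1q+2sa,\qquad Z_a=[t_a,t_a+s).$$
For $u\in[0,1]$, let $\ell(u)$ be the symbol $a$ with $u\in(t_a,t_a+2s)$, and let $\ell(u)=0$ if there is none. Define
$$\tau(u)=\tfrac1s\cdot\operatorname{length}\bigl(Z_{\ell(u)}\cap[u-s,u)\bigr)\in[0,1].$$
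Observe that
$$z\in Z_a\ \text{ and }\ u-s\le z<u\quad\Longrightarrow\quad u\in(t_a,t_a+2s).\tag{2}$$
In particular, $\tau(u)=0$ for $u\le 1-1/q$ and for $u=1$. Moreover, $\tau(t_a+s)=1$.

Next we construct the points. Fix a constraint $f$, and let $S=S_f$, $j=|S|$ and $B=B_j$. For $z\in B$ and $\sigma\subseteq S$, obtain $z^\sigma$ from $z$ by adding $s$ modulo $1$ to the coordinates in $\sigma$. Thus $B^\sigma=\{z^\sigma:z\in B\}$ is a translate of $B$ on the torus.

If there are symbols $a_i$ with $z_i\in Z_{a_i}$ for all $i\in S$, let $\operatorname{sg}(z)$ be the table entry of $f$ at $(a_i)_{i\in S}$. Otherwise let $\operatorname{sg}(z)=0$. For every pair $(z,\sigma)$, put
$$1+(-1)^{|\sigma|}\operatorname{sg}(z)\in\{0,1,2\}$$
copies of $z^\sigma$ into $P_f$. Since $S\neq\emptyset$, the signs cancel and $|P_f|=2^j|B|$. Let $P$ be the multiset union of all $P_f$. The bounds on size and time follow.

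For $x\in[0,1]^d$ we have
$$\delta_{P_f}([0,x))=\sum_{\sigma\subseteq S}\delta_{B^\sigma}([0,x))+\sum_{z\in B}\operatorname{sg}(z)\sum_{\sigma\subseteq S}(-1)^{|\sigma|}\,\mathbf 1\bigl[z^\sigma\in[0,x)\bigr].\tag{3}$$
Translating $[0,x)$ back on the torus splits it into at most $2^j$ boxes. Hence the first sum in (3) has absolute value at most $4^jK$.

Consider the second sum. If $\operatorname{sg}(z)\ne0$, then $z_i+s<1$ for all $i\in S$, so no coordinate wraps around. The inner sum therefore factors as
$$\prod_{i\in S}\mathbf 1[x_i-s\le z_i<x_i]\cdot\prod_{i\notin S}\mathbf 1[z_i<x_i].$$
By (2), this product is nonzero only if $z_i\in Z_{\ell(x_i)}$ for all $i\in S$. In that case $\operatorname{sg}(z)=f(\ell(x))$, where $\ell$ is applied coordinatewise. So the second sum equals $f(\ell(x))\cdot|B\cap R|$ for the box
$$R=\prod_{i\in S}\bigl(Z_{\ell(x_i)}\cap[x_i-s,x_i)\bigr)\times\prod_{i\notin S}[0,x_i).$$
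Since $|B|=Ls^{-j}$, the count $|B\cap R|$ is within $K$ of $L\prod_{i\in S}\tau(x_i)\prod_{i\notin S}x_i$.

Now let $y_i=1$ if $x_i\ge1-1/q$, and $y_i=x_i$ otherwise. Replacing $x_i$ by $y_i$ changes the product $\prod_{i\notin S}x_i$ by at most $d/q$. Summing over all constraints shows that $\delta_P([0,x))$ is within $m(dL/q+2\cdot4^kK)$ of $L\cdot G(x)$, where
$$G(x)=\sum_f f(\ell(x))\prod_{i\in S_f}\tau(x_i)\prod_{i\notin S_f}y_i .$$

It remains to prove $\max_x|G(x)|=\|F\|$. We always have $\tau(x_i)\le y_i$. If some $y_i$ is $0$, then $G(x)=0$. Otherwise, draw an assignment $a$ by independently setting $a_i=\ell(x_i)$ with probability $\tau(x_i)/y_i$, and $a_i=\bot$ with the remaining probability. Then
$$G(x)=\Bigl(\prod_iy_i\Bigr)\,\mathbb E[F(a)],$$
so $|G(x)|\le\|F\|$.

Conversely, given an assignment $a$, set $x_i=t_{a_i}+s$ if $a_i\ne\bot$, and $x_i=1$ otherwise. Then all $y_i$ equal $1$, and $G(x)=F(a)$. ∎

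In fixed dimension, Halton points provide an almost perfect background.

**Corollary 3.2.** *Let $d,k,m$ and $\eta>0$ be fixed. Given a system $F$ as in Lemma 3.1 with $N$ sufficiently large, we can compute in time $\tilde O(N^k)$ a number $L$ and a multiset $P$ of $\tilde O(N^k)$ points in $[0,1)^d$ with*
$$\bigl|\operatorname{disc}^*(P)/L-\|F\|\bigr|\le\eta.$$

*Proof.* Take $q=\lceil2md/\eta\rceil$ and $L=\lceil\log^{d+1}N\rceil$, and let each $B_j$ be an initial segment of the Halton sequence. By Fact A.2 and (1), we can take $K=O(\log^dN)=o(L)$. The error in Lemma 3.1 is then at most $\eta L/2+o(L)$. ∎

#### Step 2: The Intermediate Constraint System

We consider polynomials in Boolean variables $e_{ij}=e_{ji}$, one for each pair of distinct $i,j\in[d]$. A monomial *touches* the indices that occur in its variables. The *span* of a polynomial is the largest number of indices touched by one of its monomials.

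Given a graph on the vertex set $\Sigma$ and an assignment $a$, let $e_{ij}(a)=1$ if $a_i$ and $a_j$ are adjacent vertices. Let $e_{ij}(a)=0$ otherwise, in particular if one of them is $\bot$. All $e_{ij}(a)$ equal $1$ exactly if $a$ lists a $d$-clique.

**Lemma 3.3.** *Let $Q$ be a fixed polynomial of span at most $h$, with integer coefficients and no constant term. Given a graph on $N$ vertices, we can compute in time $O(N^h)$ a system $F$ of arity at most $h$ with $F(a)=Q(e(a))$ for all assignments $a$. The number of constraints depends only on $Q$.*

*Proof.* For a monomial with coefficient $c$, take $|c|$ copies of the following constraint. Its scope is the set of touched indices, and its value is the value of the monomial times the sign of $c$. The monomial vanishes whenever a touched index is assigned $\bot$, as Definition 2.2 requires. ∎

#### Step 1: From $d$-Clique to a Polynomial of Small Span

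A direct approximation of $\prod_{i<j}e_{ij}$ has degree $\Theta(d)$, and its monomials may touch all indices. We obtain a smaller span by approximating in two stages.

**Lemma 3.4.** *Let $1\le g\le d$ be integers with $d\ge 3$, and let $\rho=d/g$ and $\varepsilon=2^{-g-2}$. There is a polynomial $Q$ with rational coefficients, no constant term and span*
$$h=O\bigl(d\,\rho^{-1/4}\sqrt{\log2\rho}\bigr)$$
*such that $|Q(e)-\prod_{i<j}e_{ij}|\le\varepsilon$ for all Boolean $e$. The hidden constant is absolute.*

*Proof.* Let $z_i=\prod_{j\ne i}e_{ij}$, so that $\prod_iz_i=\prod_{i<j}e_{ij}$ on Boolean inputs. By Fact A.3, there is a multilinear polynomial
$$A(z)=\sum_{|S|\le r}c_S\prod_{i\in S}z_i$$
that approximates $\prod_iz_i$ within $\varepsilon/2$, where $r\le d$ and $r=O(\sqrt{dg})=O(d/\sqrt\rho)$.

We have $|A|\le2$ on $\{0,1\}^d$. Möbius inversion gives $c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}A(\mathbf 1_T)$, so $|c_S|\le2^{r+1}$. Hence
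$$\Lambda:=\sum_S|c_S|\le2\,(2\mathrm{e}d/r)^r,\qquad\log\Lambda=O\bigl(d\rho^{-1/2}\log2\rho\bigr).$$

For $S\subseteq[d]$ and $j\in[d]$, define $w_{S,j}=\prod_{i\in S\setminus\{j\}}e_{ij}$. On Boolean inputs,
$$\prod_{i\in S}z_i=\prod_{j\in[d]}w_{S,j}.$$
Apply Fact A.3 again to obtain a polynomial $A'$ that approximates the AND of $d$ bits within $\varepsilon/(2\Lambda)$. Since $g\le d\rho^{-1/2}$, its degree is
$$r'=O\Bigl(\sqrt{d\,(g+\log\Lambda)}\Bigr)=O\bigl(d\rho^{-1/4}\sqrt{\log2\rho}\bigr).$$
Now let
$$Q_0(e)=\sum_{|S|\le r}c_S\,A'(w_{S,1},\dots,w_{S,d}).$$
Then $|Q_0(e)-A(z)|\le\Lambda\cdot\varepsilon/(2\Lambda)$, so $Q_0$ has error at most $\varepsilon$.

Each monomial of $Q_0$ has the form $\prod_{j\in T}w_{S,j}$ with $|S|\le r$ and $|T|\le r'$. It touches only indices in $S\cup T$.

Finally, let $Q=e_{12}Q_0$. This removes the constant term and increases the span by at most $2$. The error does not grow: if $e_{12}=0$, then both $Q$ and the target vanish. ∎

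We can now combine the three steps.

**Theorem 3.5.** *Let $d\ge3$ and $1\le g\le d$ be integers, and let $\rho=d/g$. Under the $k$-Clique Hypothesis, every $O(n^c)$-time $2^g$-approximation of the star discrepancy in dimension $d$ has*
$$c=\Omega\bigl(\rho^{1/4}/\sqrt{\log2\rho}\bigr),$$
*with an absolute hidden constant. In particular, no algorithm with running time $f(d)\,n^{O(1)}$ achieves a factor $2^{o(d)}$.*

*Proof.* We may assume $c\ge1$. Take $Q$, $h$ and $\varepsilon$ from Lemma 3.4, and let $M$ be a common denominator of the coefficients of $Q$. None of these depends on the input graph.

Given a graph on $N$ vertices, apply Lemma 3.3 to $MQ$. If the graph has a $d$-clique, then $\|F\|\ge(1-\varepsilon)M$. Otherwise $\|F\|\le\varepsilon M$.

Corollary 3.2 with $\eta=\varepsilon M$ yields $\tilde O(N^h)$ points. Their value $\operatorname{disc}^*(P)$ is at least $(1-2\varepsilon)ML$ in the first case and at most $2\varepsilon ML$ in the second. The ratio of these bounds is $2^{g+1}-1>2^g$.

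The approximation algorithm therefore decides $d$-Clique in time $\tilde O(N^{ch})$. The hypothesis gives $ch\ge\omega d/3\ge2d/3$, which is the claimed bound. If $g=o(d)$, then $\rho\to\infty$, so $c$ cannot stay bounded. ∎

### 3.2 Tight Combinatorial Lower Bound for Factors Close to 1

For small factors, Step 1 is unnecessary and the reduction loses nothing in the exponent.

**Theorem 3.6.** *Let $d\ge3$ and $\varepsilon>0$. Under the combinatorial $k$-Clique Hypothesis, no combinatorial algorithm computes a $(1+1/d^2)$-approximation in dimension $d$ in time $O(n^{d/2-\varepsilon})$. Under the general hypothesis, no algorithm does so in time $O(n^{\omega d/6-\varepsilon})$.*

*Proof.* Apply Lemma 3.3 to $Q=\sum_{i<j}e_{ij}$, which has span $2$, and let $m=\binom d2$. Then $\|F\|=m$ if the graph has a $d$-clique, and $\|F\|\le m-1$ otherwise.

Corollary 3.2 with $\eta=1/4$ yields $\tilde O(N^2)$ points, and the gap between the two cases is
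$$\frac{m-1/4}{m-3/4}>1+\frac1{2m}>1+\frac1{d^2}.$$
So an $O(n^c)$-time algorithm with $c\ge1$ decides $d$-Clique in time $\tilde O(N^{2c})$. The reduction is combinatorial, and both claims follow. ∎

The first bound matches the baseline algorithm of Appendix B.

### 3.3 A Faster Algorithm for Large Factors

We write coordinates in a base $b\approx n^{1/t}$. The algorithm examines only boxes obtained by fixing digit prefixes of combined length at most $t$ and then choosing one more digit in each coordinate.

**Theorem 3.7.** *For all $d,t\ge1$, a deterministic algorithm approximates the star discrepancy within the factor*
$$2^{1+\min(t,d)}\binom{t+d}{d}$$
*in time $2^{O(t+d)}\,n^{1+d/t}$.*

*Proof.* Let $b=\lceil(2n)^{1/t}\rceil$. For $\lambda\in\mathbb Z_{\ge0}^d$, write $|\lambda|=\sum_i\lambda_i$. A *$\lambda$-cell* is a box
$$\prod_i\bigl[a_ib^{-\lambda_i},(a_i+1)b^{-\lambda_i}\bigr)$$
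with integers $0\le a_i<b^{\lambda_i}$. A *corner box* of this cell has the same lower corner and side lengths $c_ib^{-\lambda_i-1}$, where $c_i\in[b]$. In particular, the cell is one of its own corner boxes.

The algorithm computes the maximum $A$ of $|\delta_P(R)|$ over all corner boxes $R$ of all $\lambda$-cells with $|\lambda|\le t$. It returns $A/(2^{\min(t,d)}n)$.

For the running time, we first find the leading $t+1$ digits of every coordinate. There are $\binom{t+d}d\le2^{t+d}$ vectors $\lambda$. For each, we count the points in the grid with side lengths $b^{-\lambda_i-1}$ and take prefix sums within every $\lambda$-cell. This grid has at most $b^{t+d}\le2^{t+d}(2n)^{1+d/t}$ boxes, which gives the claimed time.

For correctness, note that side $i$ of a corner box starts at $0$ if $\lambda_i=0$. By (1),
$$A\le2^{\min(t,d)}\operatorname{disc}^*(P).$$
It remains to show $\operatorname{disc}^*(P)\le2\binom{t+d}dA$.

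A cell with $|\lambda|=t$ has volume $b^{-t}\le1/(2n)$. Some such cell contains a point, so $A\ge1/2$. Consequently, every cell $C$ with $|\lambda|=t$ satisfies
$$n\operatorname{vol}(C)\le A\qquad\text{and}\qquad|P\cap C|\le A+\tfrac12\le2A.\tag{4}$$

By left-continuity, it suffices to bound $|\delta_P([0,x))|$ for $x\in[0,1)^d$. Let $x_i^{(l)}=\lfloor b^lx_i\rfloor b^{-l}$. The boxes
$$R_\lambda=\prod_i\bigl[x_i^{(\lambda_i)},x_i^{(\lambda_i+1)}\bigr),\qquad\lambda\in\mathbb Z_{\ge0}^d,$$
partition $[0,x)$. Each nonempty $R_\lambda$ is a corner box of the $\lambda$-cell containing $x$. Hence the boxes with $|\lambda|<t$ contribute at most $\binom{t+d-1}dA$ in absolute value.

Let $W$ be the union of the remaining boxes. If $|\lambda|\ge t$, choose $\mu\le\lambda$ coordinatewise with $|\mu|=t$. Then $R_\lambda$ lies in the $\mu$-cell containing $x$. So $W$ is covered by $\binom{t+d-1}{d-1}$ cells satisfying (4), and
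$$|\delta_P(W)|\le\max\bigl(|P\cap W|,\,n\operatorname{vol}(W)\bigr)\le2\binom{t+d-1}{d-1}A.$$
Adding the two bounds and applying Pascal's rule completes the proof. ∎

**Corollary 3.8.**

1. *For fixed $d$ and $\varepsilon\in(0,1]$, an $O(1/\varepsilon)^d$-approximation can be computed in time $O(n^{1+\varepsilon})$.*
2. *For fixed $d$ and $0<g\le d$, with $\rho=d/g$, a $2^g$-approximation can be computed in time $n^{O(\rho\log2\rho)}$.*
3. *For every fixed $\gamma\in(0,1]$, a $2^{\gamma d}$-approximation can be computed in time $2^{O(d)}n^{O(1)}$.*

*Proof.* For the first claim, take $t=\lceil d/\varepsilon\rceil$ and use $\binom{t+d}d\le(\mathrm{e}(t+d)/d)^d$.

For the second, let $t_0=g/(32\log2\rho)$. If $t_0<1$, then $d<32\rho\log2\rho$, and the exact algorithm of [8] is fast enough. Otherwise $g\ge32$, and we take $t=\lfloor t_0\rfloor\ge t_0/2$. The logarithm of the factor in Theorem 3.7 is at most
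$$1+t\log\frac{4\mathrm{e}d}t\le1+t_0\log(128\,\mathrm{e}\rho\log2\rho)\le1+10\,t_0\log2\rho\le g.$$
The exponent is $1+d/t\le1+64\rho\log2\rho$.

The third claim is the same argument with $\rho=1/\gamma$. Here the exact algorithm is used only when $d$ is bounded in terms of $\gamma$. ∎

Together with Theorem 3.5, this answers Question 1.

## 4 Transferring the Reduction to Unbounded Dimension

Halton's bound is too weak when $d$ is large. Lemma 3.1 accepts any background sets, however, and random ones suffice.

**Theorem 4.1.** *Let $\varepsilon\in(0,1)$. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial-time algorithm approximates the star discrepancy of $n$ points in dimension $d\le n$ within the factor $2^{(\log n)^{1-\varepsilon}}$.*

*Proof.* Apply Fact A.4 with $\beta=1-\varepsilon/2$. We obtain an instance of size $M$ with constant arity $k$ and soundness $\theta=2^{-(\log M)^\beta}$. Let it have $d$ variables, $N$ symbols and $m$ constraints. By repeating all constraints equally often, we ensure $m\ge4/\theta$, while $m$ remains polynomial in $M$.

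View the instance as a system $F$ with table entries in $\{0,1\}$. Assigning $\bot$ cannot increase $F$. Hence $\|F\|=m$ for satisfiable instances, and $\|F\|\le\theta m$ for no-instances.

Set $q=dm$ and $s=1/(2qN)$. For an integer $L$ chosen below, let $H=Ls^{-k}$, and let $U$ be the least power of two with $U\ge dH$. Draw the $Ls^{-j}\le H$ points of each $B_j$ independently and uniformly from the grid $\{0,1/U,\dots,(U-1)/U\}^d$.

The probability that a random grid point lies in a given box differs from the volume of the box by at most $d/U$. So the expected count differs from $|B_j|$ times the volume by at most $1$.

Boxes cut out at most $(U+1)^{2d}$ subsets of the grid. By Hoeffding's inequality, the count in any one subset deviates from its mean by more than $\sqrt{2dH\ln(U+1)}$ with probability at most $2(U+1)^{-4d}$. By a union bound, with probability $1-o(1)$ all $B_j$ satisfy
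$$\operatorname{disc}(B_j)\le K:=1+\sqrt{2dLs^{-k}\ln(U+1)}.$$
Since $K$ grows like $\sqrt{L\log L}$, we can choose $L=M^{O(1)}$ such that $2m4^kK\le L$.

Lemma 3.1 now yields $n$ points, with $d\le n\le M^{O(1)}$, such that
$$\bigl|\operatorname{disc}^*(P)-L\|F\|\bigr|\le2L.$$
The gap between the two cases is at least
$$\frac{m-2}{\theta m+2}\ge\frac1{3\theta}=\tfrac13\,2^{(\log M)^{1-\varepsilon/2}}.$$
For large $M$, this exceeds $2^{(\log n)^{1-\varepsilon}}$. An approximation algorithm would thus give $\mathsf{NP}\subseteq\mathsf{BPP}$, which implies $\mathsf{NP}=\mathsf{RP}$. ∎

## 5 Open Questions

- Our bounds on the exponent agree only up to a power of $d/g$. For the factor $2$, it lies between $\Omega(d^{1/4}/\sqrt{\log d})$ and $d/2$. Is it linear in $d$?
- The reduction in Theorem 3.5 has size $N^h$ with $h$ growing in $d$. Does the threshold $2^{\Theta(d)}$ already follow from $\mathsf{FPT}\ne\mathsf{W}[1]$?
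- Theorem 4.1 converts soundness $\theta$ into a factor $\Omega(1/\theta)$. The sliding scale conjecture [3] would therefore give a factor $n^{\Omega(1)}$. Can this be proved directly, and with a deterministic reduction?

## A Hardness Hypotheses and Cited Results

**Hypothesis A.1 ($k$-Clique).** Let $\omega\ge2$ be the exponent of matrix multiplication. For no $k\ge3$ and $\varepsilon>0$ can a $k$-clique in an $N$-vertex graph be detected in time $O(N^{\omega k/3-\varepsilon})$.

The *combinatorial* version excludes time $O(N^{k-\varepsilon})$ for combinatorial algorithms, in the usual informal sense of avoiding fast matrix multiplication. Theorem 3.5 needs only that the exponent of $k$-Clique is $\Omega(k)$.

**Fact A.2 (Halton [14]).** For fixed $d$, the first $M\ge2$ points $B$ of the Halton sequence satisfy $\operatorname{disc}^*(B)=O(\log^dM)$. They have rational coordinates with $O(\log M)$ bits and are computable in time $\tilde O(M)$.

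**Fact A.3 (Buhrman et al. [4]).** For every $d$ and $0<\varepsilon\le1/2$, there is a multilinear polynomial of degree $O(\sqrt{d\log(1/\varepsilon)})$ that is within $\varepsilon$ of $\prod_{i=1}^dz_i$ on all of $\{0,1\}^d$.

For rational $\varepsilon$, the coefficients can be taken rational, since they solve a linear program with rational data.

**Fact A.4 (Dinur et al. [7]).** For every $\beta<1$ there is a constant $k$ such that the following problem is NP-hard. The input is a constraint satisfaction instance of size $M$, with an alphabet of size at most $M$ and explicitly given constraints on at most $k$ variables each. The task is to distinguish satisfiable instances from those in which every assignment satisfies at most a $2^{-(\log M)^\beta}$ fraction of the constraints.

## B Baseline Algorithms

For fixed $d\ge3$ and $\varepsilon\in(0,1]$, known results give a $(1+\varepsilon)$-approximation in time $\tilde O((n/\varepsilon)^{d/2})$.

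First, $D^*(P)\ge1/(2n)$, because the number of points in $[0,x_1)\times[0,1)^{d-1}$ has a jump of at least $1$ as $x_1$ varies. By Fact A.2, there is a Halton set $B$ of $\tilde O(n/\varepsilon)$ points with $D^*(B)\le\varepsilon/(6n)$. Then
$$E=\max_x\left|\frac{|P\cap[0,x)|}{n}-\frac{|B\cap[0,x)|}{|B|}\right|$$
differs from $D^*(P)$ by at most $\varepsilon D^*(P)/3$. So $E/(1+\varepsilon/3)$ is a $(1+\varepsilon)$-approximation.

The value $E$ is the largest absolute total weight at a point in an arrangement of $n+|B|$ weighted orthants. Chan's weighted depth algorithm [5] maximizes the total weight in an arrangement of $M$ weighted boxes in time $\tilde O(M^{d/2})$. Running it once for each sign computes $E$.
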